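\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\HPC}{\mathrm{HPC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Lh}{\mathrm{Lh}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tree}[1]{\mathcal{#1}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Embeddings of determinacy models\\ and their iteration trees on HOD}
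\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg, Sargsyan, and Siskind showed that in $L(\R)$ under determinacy, the ultrapower of $\HOD$ by an ultrafilter on an ordinal is a normal iterate of $\HOD$. They left the structure of the iteration tree open. We prove that in $L(\R)$ the same holds for every ultrafilter on every set, including the Martin measure. This follows from a theorem about arbitrary $\Sigma_0$-elementary embeddings of the sets of hereditary cardinality less than $\Theta$. That theorem also holds under $\AD_\R+V=L(P(\R))+\HPC$, where we determine exactly which ultrapowers of $\HOD$ are given by trees based below $\Theta$. We also identify the tree, by a formula for its exit extenders. For the club filter on $\omega_1$, it is the tree obtained by comparing $\HOD$ simultaneously with all iterates of size at most $\omega_1$ of a single countable mouse.
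\end{abstract}

\section{Introduction}

In a model of determinacy there are two natural sources of elementary embeddings of $\HOD$. The first is ultrafilters: all of them are countably complete, and each ultrafilter $U$ with well-founded ultrapower induces an embedding $i_U\res\HOD$. The second is fine structure. By work of Steel and Woodin \cite{SW} in $L(\R)$, and of Steel \cite{MP} under $\AD_\R+V=L(P(\R))+\HPC$, the part of $\HOD$ below $\Theta$ is a premouse $\HH$, which can be iterated using its extender sequence and a canonical strategy. Woodin asked whether the embedding given by the club filter on $\omega_1$ is an iteration map.

Goldberg, Sargsyan, and Siskind \cite{GSS} answered this question. They showed that in both contexts, if $U$ is an ultrafilter on an ordinal, then $i_U\res\HOD$ is the main branch embedding of a normal tree. Under $\AD_\R$ they also treated ultrafilters on surjective images of $\R$. (Earlier, Sargsyan had factored certain extenders of $\HOD$ into ultrapowers; see \cite{JSS}. For analogous theorems about the core model, see \cite{Schindler}.) Their theorem for $L(\R)$ does not cover the Martin measure or the supercompactness measures, and in neither context do they describe the tree.

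In this paper we extend their theorem and describe the tree. Let $B_\Theta$ be the set of all $x$ whose transitive closure is wellorderable and has cardinality less than $\Theta$. We show that in both contexts, \emph{every $\Sigma_0$-elementary embedding $j:B_\Theta\to V$ restricts to an iteration map of $\HH$} (Theorems \ref{thm:ADR} and \ref{thm:LR}). We deduce that in $L(\R)$, for \emph{every ultrafilter $U$ on every set}, $i_U\res\HOD$ is an iteration map. The same holds under $\AD_\R+V=L(P(\R))+\HPC$ for every ultrafilter with well-founded ultrapower, unless $\omega<\cf(\Theta)<\Theta$. In that case we characterize the ultrafilters whose embeddings come from trees on $\HH$, and show that not all do (Theorem \ref{thm:uf}).

The description of the tree is easiest to state for the direct limit $M_\infty$ of the countable iterates $Q$ of a mouse pair. Write $\Ext(R,N)$ for the set of exit extenders of the normal tree from $R$ to $N$. Then (Theorem \ref{thm:limit})
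\[
\Ext(M_\infty,j(M_\infty))=\bigcap_Q j(\Ext(Q,M_\infty)).
\]
The sets $\Ext(Q,M_\infty)$ do not depend on $j$. So whether the tree for $U$ uses an extender of length $[f]_U$ depends only on whether $f_*U$ extends one fixed filter. For the club filter, the description need not mention the ultrapower at all: $i_U(M_\infty)$ is the direct limit of the iterates of size at most $\omega_1$, and the tree is the $M_\infty$-side of their simultaneous comparison with $M_\infty$ (Theorem \ref{thm:club}). Both descriptions transfer to $\HH$. We also obtain a converse: under $\AD_\R+\DC$, every iteration of $M_\infty$ of length less than $\Theta$ is absorbed by an ultrapower (Corollary \ref{cor:converse}).

As in \cite{GSS}, we use the $\HOD$ analysis and full normalization as black boxes, and our starting point is the least common iterate theorem of Schlutzenberg and Siskind. The main difficulty in $L(\R)$ is that the $\HOD$ analysis proceeds by reflection to a level $W$ of $L(\R)$, and an ultrafilter of $W$ that is not on an ordinal need not be an ultrafilter of $L(\R)$. We approximate the embedding by bounded pieces, which do act on $L(\R)$, and glue the resulting trees. The result on the club filter uses a Baire category argument in the style of generic codes \cite{KW}.

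Two natural strengthenings remain open. We do not treat general models of $\AD^++V=L(P(\R))+\HPC$, since we do not have a suitable $\HOD$ analysis for them. And when $\omega<\cf(\Theta)<\Theta$, we do not know whether the exceptional ultrapowers are given by longer trees, which continue past the pointwise image of $\Theta$.

Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:main} we first treat mouse limits, then the two determinacy contexts, and finally ultrapowers of the whole of $\HOD$.

\section{Preliminaries}\label{sec:prelim}

We work in $\ZF+\AD^+$. This follows from $\AD$ in $L(\R)$, and we regard it as part of the hypothesis $\HPC$.

\subsection{Mouse pairs and full normalization}

We use the terms \emph{premouse}, \emph{normal tree}, and \emph{mouse pair} as in \cite[\S2]{GSS}. In particular, the strategy of a mouse pair acts on stacks of normal trees, fully normalizes well, and has very strong hull condensation. We write $R\|\gamma$ for $R|\gamma$ without its top extender. We call $R|\gamma$ \emph{active} if it has a top extender and \emph{passive} otherwise, and we identify an extender on a sequence with the corresponding active premouse.

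A tree is \emph{nondropping} if it has a last model and its main branch does not drop; its main branch embedding is then $i^{\tree T}$. We write $\Ext(\tree T)$ for the set of exit extenders of $\tree T$. A cofinal branch $b$ of $\tree T$ is \emph{exhaustive} if it does not drop and $M_b^{\tree T}$ is the common part $M(\tree T)$. If $\tree T$ ends with an exhaustive branch, $\tree T^-$ is $\tree T$ with that branch removed. Otherwise $\tree T^-=\tree T$.

Fix a mouse pair $(P,\Sigma)$ with scope $\HC$ such that $P\models\ZFC$. A finite stack $s$ on $P$ is canonically coded by a set of ordinals $A_s$. Let $K(s)$ be the least level of $L[A_s]$ that contains $A_s$ and satisfies $\ZFC^-$.

\begin{defn}
A stack $\bar s$ is a \emph{hull} of $s$ if there is an elementary embedding from $K(\bar s)$ to $K(s)$ that sends $\bar s$ to $s$ and is the identity on $P$. The stack $s$ is \emph{by $\Sigma^+$} if all its countable hulls are by $\Sigma$.
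\end{defn}

By hull condensation, countable stacks by $\Sigma$ are by $\Sigma^+$, and it is enough to check the hulls given by countable elementary substructures of any larger model $L_\xi[A]$. A tree has at most one cofinal branch by $\Sigma^+$. Since every countable weak hull factors through a countable hull, this is the strategy $\Sigma^+$ of \cite{GSS}.

An \emph{iterate} of $P$ is the last model $R$ of a nondropping normal tree $\tree S$ by $\Sigma^+$. A stack $s$ on $R$ is by $\Sigma_R^+$ if $\langle\tree S\rangle^\frown s$ is by $\Sigma^+$, and iterates of $R$ are defined using $\Sigma_R^+$. Positionality, applied to countable hulls, shows that $\Sigma_R^+$ does not depend on the stack used to reach $R$.

We need the following facts about normalization. They are due to Steel, Schlutzenberg, and Siskind \cite{book,Farmer,SS}, and are collected in \cite[\S2.2]{GSS}. For a normal tree $\tree T$, let $\tree T|\gamma$ be $\tree T\res\alpha+1$, where $\alpha$ is least such that $\alpha$ is the last node or $\lh(E_\alpha^{\tree T})\geq\gamma$.

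\begin{thm}\label{thm:norm}
Let $\langle\tree S,\tree V\rangle$ be a countable stack on a mouse pair $(P,\Sigma)$, with $\tree S$ nondropping.
\begin{enumerate}
\item If $\tree V$ has a last model, the full normalization $X(\tree S,\tree V)$ is a normal tree by $\Sigma$ with the same last model. It is nondropping if and only if $\tree V$ is, and then its embedding is $i^{\tree V}\circ i^{\tree S}$.
\item Suppose also that $X(\tree S,\tree V)$ has an exit extender whose length $\gamma$ exceeds the lengths of all exit extenders of $\tree V$. Then $\tree V$ is nondropping, and $\gamma=\sup i^{\tree V}[\bar\gamma]$ where $\bar\gamma$ is the length of an exit extender of $\tree S$.
\item If $\tree V$ has limit length, let $\tree X=\bigcup_\xi X(\tree S,\tree V\res\xi+1)|\lh(E_\xi^{\tree V})$. For each cofinal well-founded branch $b$ of $\tree X$, there is a unique cofinal branch $c$ of $\tree V$ such that $\tree X^\frown b$ is an initial segment of $X(\tree S,\tree V^\frown c)$. This part does not require countability.
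\end{enumerate}
\end{thm}

By (1) and uniqueness, if $b$ in (3) is chosen by $\Sigma$, then so is $c$.

\begin{lma}\label{lma:transfer}
Let $R$ be an iterate of $P$. Parts (1) and (2) of Theorem \ref{thm:norm} hold for stacks on $R$ by $\Sigma_R^+$. Extending such a stack normally by one extender yields a stack by $\Sigma^+_R$. If $\tree X^\frown b$ in (3) is by $\Sigma_R^+$, then so is $\langle\tree S,\tree V^\frown c\rangle$.
\end{lma}

\begin{proof}
Put the relevant trees and branches, including the tree from $P$ to $R$, in a model $L_\xi[A]$. An ill-founded model, a failure of (1) or (2), or a hull that is not by $\Sigma$ would be visible in the collapse of some countable elementary substructure. There $R$ becomes a countable iterate $\bar R$, and we can apply Theorem \ref{thm:norm} to the mouse pair $(\bar R,\Sigma_{\bar R})$.
\end{proof}

\begin{lma}\label{lma:agree}
Let $\tree U,\tree U'$ be normal trees on the same premouse by the same strategy, with last models $N,N'$. If $N\|\gamma=N'\|\gamma$, then $\tree U|\gamma=\tree U'|\gamma$. If $\tree U\neq\tree U'$, there is a $\gamma$ such that $N\|\gamma=N'\|\gamma$ and exactly one of $N|\gamma$, $N'|\gamma$ is active.
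\end{lma}

\begin{proof}
If the trees differ, consider the first node at which they use different extenders, or at which only one of them continues. Let $F$ be the shorter or only extender used there, say in $\tree U$. Then $N$ and $N'$ agree below $\lh(F)$, $F$ is on the sequence of $N'$, and $N|\lh(F)$ is passive. Both assertions follow.
\end{proof}

So if $N$ is an iterate of $R$, there is a unique normal tree $\tree T_{R,N}$ witnessing this. Let $\pi_{R,N}$ be its embedding, $\Ext(R,N)$ its set of exit extenders, and $\Lh(R,N)$ the set of their lengths. By Lemma \ref{lma:transfer}, an iterate of an iterate is an iterate, and the maps $\pi_{R,N}$ commute.

Suppose $\tree U$ is a normal tree on $R$ by $\Sigma_R^+$ whose last model $N'$ satisfies $N'\|\gamma=N\|\gamma$. Let $R[N,\gamma]$ be the level of height $\gamma$ of the last model of $\tree U|\gamma$. By Lemma \ref{lma:agree}, it depends only on $R$ and $N\|\gamma$. We will often use the following dichotomy:
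\begin{equation}\label{eq:dich}
\text{either } N'|\gamma=R[N,\gamma],\quad\text{or } R[N,\gamma]\in\Ext(\tree U)\text{ and }N'|\gamma\text{ is passive.}
\end{equation}
The second case holds exactly when $\tree U$ has an exit extender of length $\gamma$.

Let $D(P,\Sigma)$ be the set of countable iterates of $P$. It is countably directed, and a common iterate of two of its members is given canonically by comparison. Its direct limit is $M_\infty(P,\Sigma)$.

\begin{thm}[Steel, Schlutzenberg; see \cite{MP} and {\cite[\S3.1]{GSS}}]
$M_\infty(P,\Sigma)$ has height less than $\Theta$. It is an iterate of every $Q\in D(P,\Sigma)$, and the iteration map is the direct limit map.
\end{thm}

\subsection{The HOD analysis}

\begin{thm}[Steel \cite{MP}; see {\cite[\S2.1]{GSS}}]\label{thm:hodADR}
Assume $\AD_\R+V=L(P(\R))+\HPC$. There is a sequence of least branch hod pairs $(H_\alpha,\Sigma_\alpha)$, each a strong cutpoint initial segment of the later ones, with the following properties.
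\begin{enumerate}
\item The universe of $H_\alpha$ is $\HOD\cap V_{o(H_\alpha)}$, and $o(H_\alpha)$ is inaccessible in $\HOD$.
\item For some mouse pair $(P,\Sigma)$ with scope $\HC$, $H_\alpha=M_\infty(P,\Sigma)$ and $\Sigma_\alpha=\Sigma^+_{H_\alpha}\res V_\Theta$.
\item $\HH=\bigcup_\alpha H_\alpha$ has height $\Theta$, and $\HOD=L[\HH]$.
\end{enumerate}
\end{thm}

A normal tree on $\HH$ is \emph{by $\Sigma_\HOD$} if each of its initial segments of successor length is based on some $H_\alpha$ and is by $\Sigma^+_{H_\alpha}$. This does not depend on the choice of $\alpha$ or $(P,\Sigma)$. For trees in $V_\Theta$ that is part of the theorem. For longer trees, pass to hulls of size less than $\Theta$ that fix the relevant trees $\tree T_{P,H_\alpha}$ pointwise.

Now assume $\AD+V=L(\R)$. By \cite{SW}, $\HOD\cap V_\Theta$ is the universe of a pure-extender premouse $\HH$ with no Woodin cardinals, and $\HOD=L[C]$ for some $C\subseteq\Theta$. Call a Q-structure \emph{good} if every countable premouse that elementarily embeds into it is $\omega_1$-iterable. A premouse has at most one good Q-structure, and is \emph{full} if it has none. A tree has at most one cofinal branch with a given Q-structure, even in generic extensions. Hence such a branch belongs to every transitive model of $\ZF^-$ containing the tree and the Q-structure.

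A normal tree is \emph{by the short tree strategy} if each branch it chooses has a good Q-structure. A premouse $N$ is a \emph{pseudo-iterate} of $R$ if there is a normal tree $\tree U$ on $R$ by the short tree strategy such that either $\tree U$ is nondropping with last model $N$, or $\tree U$ has limit length and $N=M(\tree U)$ is full. We again write $\Ext(R,N)$ and $\Lh(R,N)$ for its exit extenders and their lengths.

The following is the output of the reflection argument of \cite[\S7]{SW}, which is also used in \cite[\S3.2]{GSS}. Clauses (2) and (3) say that $\Sigma$ is fullness preserving relative to $W$.

\begin{thm}[Steel--Woodin]\label{thm:hodLR}
Assume $\AD+V=L(\R)$. Let $\varphi$ be a sentence, and let $W$ be the least level of $L(\R)$ satisfying $\ZF^-+{}$``$P(P(\R))$ exists''${}+\varphi$. There is a pure-extender mouse pair $(P,\Sigma)$ with scope $\HC$ such that $P\models\ZFC+{}$``there are no Woodin cardinals'' and:
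\begin{enumerate}
\item $M_\infty(P,\Sigma)=\HH^W$;
\item every $Q\in D(P,\Sigma)$ is full in $W$;
\item every non-exhaustive branch chosen by $\Sigma_Q$ for a countable normal tree on some $Q\in D(P,\Sigma)$ has a Q-structure that is good in $W$.
\end{enumerate}
\end{thm}

\section{Main theorems}\label{sec:main}

\subsection{Mouse limits}

In this subsection and the next, $(P,\Sigma)$ is a mouse pair with scope $\HC$ such that $P\models\ZFC$. We write $D=D(P,\Sigma)$ and $M=M_\infty(P,\Sigma)$.

\begin{lma}\label{lma:mono}
If $R'$ is an iterate of $R$ and $N$ is an iterate of $R'$, then $\Ext(R',N)\subseteq\Ext(R,N)$.
\end{lma}

\begin{proof}
Let $\tree V=\tree T_{R',N}$, $E=E_\xi^{\tree V}$, and $\gamma=\lh(E)$. The tree $X(\tree T_{R,R'},\tree V\res\xi+1)$ has last model $M_\xi^{\tree V}$, which agrees with $N$ below $\gamma$ and has $E$ on its sequence. So $R[N,\gamma]=E$ by \eqref{eq:dich}. As $N|\gamma$ is passive, \eqref{eq:dich} gives $E\in\Ext(R,N)$.
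\end{proof}

\begin{lma}\label{lma:empty}
Let $\mathcal D$ be a directed family of iterates of $P$. Suppose $N$ is an iterate of each $R\in\mathcal D$ and $N=\bigcup_{R\in\mathcal D}\ran(\pi_{R,N})$. Then $\bigcap_{R\in\mathcal D}\Lh(R,N)=\emptyset$.
\end{lma}

\begin{proof}
Suppose $\gamma$ is in the intersection. By Lemma \ref{lma:mono} and directedness, the extender $E\in\Ext(R,N)$ of length $\gamma$ is the same for all $R$. Choose $R$ such that $\crit(E)$ and $\gamma$ are in the range of $\pi_{R,N}$. Let $\tree T=\tree T_{R,N}$ and $E=E_\alpha^{\tree T}$.

Let $\beta\geq\alpha$ be least such that $\beta+1$ is on the main branch. Put $G=E_\beta^{\tree T}$ and $\mu=\crit(G)$. The range of $\pi_{R,N}$ omits the interval $[\mu,i_G(\mu))$. So $\beta\neq\alpha$, as otherwise $\crit(E)=\mu$. The predecessor of $\beta+1$ is at most $\alpha$, so $\mu<\gamma$. In $M_{\beta+1}^{\tree T}$, $\gamma$ is a successor cardinal, $i_G(\mu)$ is a limit cardinal, and $\gamma<\lh(G)\leq i_G(\mu)^+$. Therefore $\mu<\gamma<i_G(\mu)$, a contradiction.
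\end{proof}

\begin{lma}\label{lma:key}
Let $\tree V$ be a normal tree on $M$ by $\Sigma_M^+$ with last model $R$. Suppose $\gamma\leq o(R)$ exceeds the lengths of all exit extenders of $\tree V$, and $R|\gamma$ is passive. Then $Q[R,\gamma]$ is passive for some $Q\in D$.
\end{lma}

\begin{proof}
Otherwise, by \eqref{eq:dich}, each tree $X(\tree T_{Q,M},\tree V)$ has an exit extender of length $\gamma$. By Theorem \ref{thm:norm}(2) and Lemma \ref{lma:transfer}, $\tree V$ is nondropping, and for each $Q$ there is $\bar\gamma\in\Lh(Q,M)$ with $\sup i^{\tree V}[\bar\gamma]=\gamma$. At most one limit ordinal $\bar\gamma$ satisfies this equation. So it belongs to every $\Lh(Q,M)$, contrary to Lemma \ref{lma:empty}.
\end{proof}

The first assertion of the next theorem is the least common iterate theorem of Schlutzenberg \cite{Farmer} and Siskind, in the form given in \cite[\S3.1]{GSS}. We follow the proof there, with Lemma \ref{lma:empty} replacing the analysis of infinite stacks, and extract the second assertion from it.

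\begin{thm}\label{thm:cont}
If $N$ is an iterate of every $Q\in D$, then $N$ is an iterate of $M$, and
\[\Ext(M,N)=\bigcap_{Q\in D}\Ext(Q,N).\]
\end{thm}

\begin{proof}
Let $\tree S=\tree T_{P,M}$. We build a normal tree $\tree V$ on $M$ by $\Sigma_M^+$. We maintain that $M_\xi^{\tree V}$ agrees with $N$ below $\lh(E_\xi^{\tree V})$ and that $N|\lh(E_\xi^{\tree V})$ is passive.

Suppose we have $\tree V\res\xi+1$, with last model $R\neq N$. Apply Lemma \ref{lma:agree} to $X(\tree S,\tree V\res\xi+1)$ and $\tree T_{P,N}$. We get $\gamma$ such that $R\|\gamma=N\|\gamma$ and exactly one of $R|\gamma$, $N|\gamma$ is active. By the induction hypothesis, $\gamma$ exceeds the lengths of the extenders used so far. If $N|\gamma$ were active, then by \eqref{eq:dich}, $Q[R,\gamma]=Q[N,\gamma]=N|\gamma$ would be active for every $Q\in D$, contrary to Lemma \ref{lma:key}. So $R|\gamma$ is active, and we let $E_\xi^{\tree V}$ be its top extender. By \eqref{eq:dich}, $E_\xi^{\tree V}\in\Ext(P,N)$.

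At a limit stage, the tree $\tree X$ of Theorem \ref{thm:norm}(3) is an initial segment of $\tree T_{P,N}$ of limit length, by Lemma \ref{lma:agree}. The branch that $\tree T_{P,N}$ chooses for it yields a branch by $\Sigma_M^+$, by Lemma \ref{lma:transfer}.

The lengths of the extenders increase and are bounded by $o(N)$, so the construction ends with last model $N$. Then $X(\tree S,\tree V)=\tree T_{P,N}$ is nondropping, so $\tree V$ is nondropping.

Lemma \ref{lma:mono} gives $\Ext(M,N)\subseteq\bigcap_Q\Ext(Q,N)$. Conversely, let $E$ be in the intersection, let $\gamma=\lh(E)$, and let $R$ be the last model of $\tree V|\gamma$. Then $Q[R,\gamma]=Q[N,\gamma]=E$ for all $Q\in D$. By Lemma \ref{lma:key}, $R|\gamma$ is active, so $R|\gamma=E$ by \eqref{eq:dich}. Since $N|\gamma$ is passive, $E\in\Ext(M,N)$.
\end{proof}

A $\Sigma_0$-elementary embedding $j:B_\Theta\to V$ fixes $\HC$ pointwise and is fully elementary on each transitive set in $B_\Theta$. If $U$ is an ultrafilter and $\Ult(\Ord,U)$ is well-founded, then $i_U\res B_\Theta$ is such an embedding, because {\L}o\'s's theorem holds for wellorderable structures. Well-founded extender ultrapowers give further examples. The next lemma adapts an absoluteness argument from \cite[\S3.1]{GSS}.

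\begin{lma}\label{lma:pres}
\begin{enumerate}
\item If $j:B_\Theta\to V$ is $\Sigma_0$-elementary and $s\in B_\Theta$ is a stack by $\Sigma^+$, then $j(s)$ is by $\Sigma^+$.
\item If $\Ult(\Ord,U)$ is well-founded and each $s_x$ is a stack by $\Sigma^+$, then the ultraproduct $[x\mapsto s_x]_U$ is by $\Sigma^+$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\bar s$ be a countable hull of the stack in question, and let $z$ be a real coding $K(\bar s)$. By the absoluteness of well-foundedness, the statement ``$\bar s$ is a hull of $t$'' is absolute to transitive models of $\ZFC^-$ containing $z$ and $K(t)$.

For (1), let $K'\in B_\Theta$ be such a model for $t=s$. Then $j(K')$ satisfies that $\bar s$ is a hull of $j(s)$, so $K'$ satisfies that $\bar s$ is a hull of $s$. For (2), apply {\L}o\'s's theorem to the least such levels of the models $L[A_{s_x},z]$, to see that $\bar s$ is a hull of some $s_x$. In both cases $\bar s$ is by $\Sigma$.
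\end{proof}

\begin{thm}\label{thm:limit}
Let $j:B_\Theta\to V$ be $\Sigma_0$-elementary. Then $j(M)$ is an iterate of $M$, the iteration map is $j\res M$, and
\[\Ext(M,j(M))=\bigcap_{Q\in D}j(\Ext(Q,M)).\]
\end{thm}

\begin{proof}
Let $Q\in D$. By Lemma \ref{lma:pres} applied to $(Q,\Sigma_Q)$, $j(M)$ is an iterate of $Q$ and $\tree T_{Q,j(M)}=j(\tree T_{Q,M})$. So Theorem \ref{thm:cont} applies and gives the formula. Moreover
\[\pi_{M,j(M)}\circ\pi_{Q,M}=\pi_{Q,j(M)}=j(\pi_{Q,M})=j\circ\pi_{Q,M}.\]
The ranges of the maps $\pi_{Q,M}$ cover $M$, so $\pi_{M,j(M)}=j\res M$.
\end{proof}

\begin{cor}
Let $\mathcal F$ be the filter on $o(M)$ generated by the sets $\Lh(Q,M)$ for $Q\in D$. If $U$ is an ultrafilter on $X$ with well-founded ultrapower and $f:X\to o(M)$, then the tree from $M$ to $i_U(M)$ uses an extender of length $[f]_U$ if and only if $\mathcal F\subseteq f_*U$.
\end{cor}

\begin{proof}
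We have $\mathcal F\subseteq f_*U$ if and only if $[f]_U\in\Lh(Q,i_U(M))$ for all $Q\in D$. In that case the extender of this length is independent of $Q$, by Lemma \ref{lma:mono}. Now apply Theorem \ref{thm:limit}.
\end{proof}

We need two more lemmas to pass from mouse limits to $\HOD$. An embedding $i:M\to R$ is \emph{countably complete} if, given countably many pairs $(a_n,A_n)$ with $a_n$ a finite tuple of ordinals and $a_n\in i(A_n)$, there is an order-preserving map $h$ on the ordinals occurring in the $a_n$ with $h(a_n)\in A_n$ for all $n$.

\begin{lma}\label{lma:cc}
If $R$ is an iterate of $M$, then $\pi_{M,R}$ is countably complete.
\end{lma}

\begin{proof}
Choose $Q\in D$ such that each $A_n$ has the form $\pi_{Q,M}(\bar A_n)$. Take a countable hull of $\tree T_{Q,R}$ in which each $a_n$ has a preimage $\bar a_n$. Its last model $\bar R$ is in $D$, and $\bar a_n\in\pi_{Q,\bar R}(\bar A_n)$. So we may put $h(a_n)=\pi_{\bar R,M}(\bar a_n)$.
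\end{proof}

\begin{lma}\label{lma:glue}
Let $H$ be a passive premouse with no largest cardinal, iterated at degree $0$. Let $j:H\to N$ be cofinal and $\Sigma_0$-elementary, and let $\Lambda$ be a partial strategy for $H$. Suppose that for cofinally many cardinals $\eta$ of $H$ there is a nondropping normal tree $\tree V^\eta$ by $\Lambda$ whose embedding agrees with $j$ on $(H|\eta)\cup\{H|\eta\}$.

Then there is a nondropping normal tree $\tree T$ on $H$ with last model $N$ such that $i^{\tree T}=j$, $\tree T^-$ is by $\Lambda$, and $\tree T|j(\eta)=\tree V^\eta|j(\eta)$ for all such $\eta$. The main branch of $\tree T$ is definable from $\tree T^-$ and $j$.
\end{lma}

\begin{proof}
The last model of $\tree V^\eta$ agrees with $N$ below $j(\eta)$. By Lemma \ref{lma:agree}, the trees $\tree V^\eta|j(\eta)$ form an increasing chain. Let $\tree U$ be its union.

Fix a cardinal $\zeta$ of $H$, and let $\eta>(\zeta^+)^H$. Let $\xi$ be the least node on the main branch of $\tree V^\eta$ such that $\xi$ is last or $\crit(i_{\xi,\infty})>i_{0,\xi}(\zeta)$. Then $i_{0,\xi}(\zeta)=j(\zeta)$, and $i_{0,\xi}$ agrees with $j$ on the subsets of $\zeta^{<\omega}$ in $H$. Each extender used on $[0,\xi]$ has critical point at most the current image of $\zeta$. So its generators are below $j(\zeta)$ and its length is at most $j((\zeta^+)^H)<j(\eta)$. It follows that $\xi$ is a node of $\tree U$, and that
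\[
M_\xi^{\tree U}=\text{the ultrapower of $H$ by the $(\zeta,j(\zeta))$-extender derived from $j$.}
\]
Distinct nodes of a normal tree carry distinct models. So this equation defines $\xi=\xi_\zeta$ from $\tree U$ and $j$, independently of $\eta$.

If $\zeta<\zeta'$, then $\xi_\zeta$ and $\xi_{\zeta'}$ both lie on the main branch of $\tree V^\eta$ for large $\eta$. So the $\xi_\zeta$ generate a nondropping branch $b$ of $\tree U$. The map $i_{0,\xi_\zeta}$ agrees with $j$ on $H|\zeta$ and sends $H|\zeta$ to $N|j(\zeta)$, and later maps along $b$ have critical point above $j(\zeta)$. Since the branch maps are cofinal, the direct limit along $b$ is $N$ and the limit map is $j$.

If $b$ has a largest node, its model is $N$. This node is last in $\tree U$, since no exit extender of $\tree U$ is on the sequence of $N$, and we let $\tree T=\tree U$. Otherwise the critical points along $b$ are unbounded in $o(N)$. Then $b$ is cofinal in $\tree U$ and exhaustive, and we let $\tree T=\tree U^\frown b$.
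\end{proof}

\subsection{The club filter}

The key point is that a function on $\omega_1$ with values in $M$ can be covered pointwise by a sequence of countable iterates.

\begin{lma}\label{lma:cover}
Suppose $X=\omega_1$, or $X\subseteq\HC$ and $\AD_\R$ holds. For every $f:X\to M$ there is a function $x\mapsto Q_x$ from $X$ to $D$ such that $f(x)\in\ran(\pi_{Q_x,M})$ for all $x\in X$.
\end{lma}

\begin{proof}
First, there is a function $F$ such that whenever the real $w$ codes some $x\in X$, the real $F(w)$ codes an enumeration of some $Q\in D$ with $f(x)\in\ran(\pi_{Q,M})$. Under $\AD_\R$ this follows from uniformization. If $X=\omega_1$, the Coding Lemma gives a $\boldsymbol\Sigma^1_2$ set of suitable pairs $(w,y)$ in which every countable ordinal is coded by some $w$. Close this set under replacing $w$ by another code of the same ordinal, and apply $\boldsymbol\Sigma^1_2$ uniformization.

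Fix $x\in X$, and let $I$ be the union of $\omega$ and the transitive closure of $\{x\}$. Comeager many $g\in I^\omega$ are surjective. Such a $g$ determines a code $w_g$ of $x$, and hence, through $F(w_g)$, an enumerated iterate $Q_g$. Let $\rho=o(M)$. Using this enumeration, list as $\langle h_n^g:n<\omega\rangle$ the functions from $\rho^{<\omega}$ to $\rho$ that are definable over $K(\tree T_{Q_g,M})$ from parameters in $Q_g\cup\{\tree T_{Q_g,M}\}$.

For $p\in I^{<\omega}$, let $h_{n,p}(a)$ be the value that $h_n^g(a)$ takes for comeager many $g\supseteq p$, or $0$ if there is no such value. Under $\AD$, all sets have the Baire property and wellordered unions of meager sets are meager. So for each $n$ and $a$, comeager many $g$ satisfy $h_n^g(a)=h_{n,p}(a)$ for some $p$.

Let $Y$ be the closure of $\{0\}$ under all the $h_{n,p}$. Then $Y$ is countable, so for comeager many $g$, $Y$ is closed under all the $h_n^g$. Let $Q_x$ be the transitive collapse of the set of elements of $M$ whose positions in the canonical wellorder of $M$ lie in $Y$. This definition involves no choices.

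Now take $g$ such that $Y$ is closed under all the $h_n^g$. The Skolem hull of $Y\cup Q_g\cup\{\tree T_{Q_g,M}\}$ in $K(\tree T_{Q_g,M})$ meets $\rho$ in $Y$. So $Q_x$ is the last model of a countable hull of $\tree T_{Q_g,M}$, and is therefore a countable iterate of $Q_g$. Hence $f(x)\in\ran(\pi_{Q_g,M})\subseteq\ran(\pi_{Q_x,M})$.
\end{proof}

\begin{thm}\label{thm:club}
Let $X$ be as in Lemma \ref{lma:cover}, and let $U$ be an ultrafilter on $X$ with well-founded ultrapower. Let $D_U$ be the set of ultraproducts $[x\mapsto Q_x]_U$ of members of $D$.
\begin{enumerate}
\item $D_U$ is a directed family of iterates of $P$. The premouse $i_U(M)$ is an iterate of each of them, and is their direct limit.
\item The tree from $M$ to $i_U(M)$ is the tree produced on $M$ by the simultaneous comparison of $\{M\}\cup D_U$ by least disagreement.
\item If $U$ is the club filter on $\omega_1$, then $D_U$ is the set of all iterates of $P$ of cardinality at most $\omega_1$.
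\end{enumerate}
\end{thm}

\begin{proof}
Let $N=i_U(M)$. For (1), apply Lemma \ref{lma:pres}(2) to the stacks $\langle\tree T_{P,Q_x},\tree T_{Q_x,M}\rangle$. This shows that $R=[x\mapsto Q_x]_U$ is an iterate of $P$, that $N$ is an iterate of $R$, and that $\pi_{R,N}=[x\mapsto\pi_{Q_x,M}]_U$. In the same way, the ultraproduct of the comparisons of $Q_x$ with $Q'_x$ shows that $D_U$ is directed. By Lemma \ref{lma:cover}, the ranges of the maps $\pi_{R,N}$ cover $N$.

For (2), we show by induction that the tree built on each $R\in\{M\}\cup D_U$ is an initial segment of $\tree T_{R,N}$. Let $\gamma$ be the least length of an exit extender of one of these trees that has not yet been used. All current models agree with $N$ below $\gamma$. Since $N|\gamma$ is passive, the current model on the $R$-side is active at $\gamma$ exactly when $\gamma\in\Lh(R,N)$. By (1) and Lemma \ref{lma:empty}, some side is passive at $\gamma$. So $\gamma$ is the least disagreement, and exactly the right extenders are used. When no such $\gamma$ remains, all sides have reached $N$.

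For (3), every member of $D_U$ has height below $i_U(\omega_1)$, which is $\omega_2$ by a theorem of Solovay. Conversely, let $\tree W$ be a tree on $P$ by $\Sigma^+$ of cardinality at most $\omega_1$, and let $\phi:\omega_1\to K(\tree W)$ be onto. For club many $\alpha$, $\phi[\alpha]$ is an elementary substructure, and yields a countable hull $\tree W_\alpha$. By normality, $\tree W=[\alpha\mapsto\tree W_\alpha]_U$. Apply this to $\tree W=\tree T_{P,R}$.
\end{proof}

\begin{cor}\label{cor:converse}
Assume $\AD_\R+\DC$, and let $U$ be Solovay's normal fine measure on $P_{\omega_1}(\R)$. Then $i_U(M)$ is an iterate of every iterate $R$ of $P$ of cardinality less than $\Theta$. In particular, if $R$ is an iterate of $M$, then $i_U\res M=\pi_{R,i_U(M)}\circ\pi_{M,R}$.
\end{cor}

\begin{proof}
Let $\phi:\R\to K(\tree T_{P,R})$ be onto. By normality and fineness, $\phi[\sigma]$ is an elementary substructure for almost all $\sigma$, and $\tree T_{P,R}$ is the ultraproduct of the resulting hulls. So $R\in D_U$.
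\end{proof}

\subsection{$\AD_\R+V=L(P(\R))+\HPC$}

For $j:B_\Theta\to V$, we put $\HH^j=\bigcup_{\eta<\Theta}j(\HH|\eta)$.

\begin{thm}\label{thm:ADR}
Assume $\AD_\R+V=L(P(\R))+\HPC$, and let $j:B_\Theta\to V$ be $\Sigma_0$-elementary. There is a nondropping normal tree $\tree T$ on $\HH$ with last model $\HH^j$ such that:
\begin{enumerate}
\item $i^{\tree T}=j\res\HH$ and $\tree T^-$ is by $\Sigma_\HOD$. If $\tree T\neq\tree T^-$, then $\tree T^-$ has a unique cofinal branch. The embeddings from $\HH$ to the nondropping models of $\tree T^-$ are countably complete.
\item If $H_\alpha=M_\infty(P,\Sigma)$ as in Theorem \ref{thm:hodADR}, then the exit extenders of $\tree T$ of length less than $j(o(H_\alpha))$ are exactly the members of $\bigcap_{Q\in D(P,\Sigma)}j(\Ext(Q,H_\alpha))$.
\item If $j$ is given by the club filter on $\omega_1$, this part of $\tree T$ is obtained by comparing $H_\alpha$ simultaneously with all iterates of $P$ of cardinality at most $\omega_1$.
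\end{enumerate}
\end{thm}

\begin{proof}
Let $\eta=o(H_\alpha)$. Theorem \ref{thm:limit} gives a tree from $H_\alpha$ to $j(H_\alpha)$ with embedding $j\res H_\alpha$. Let $\tree V^\eta$ be this tree regarded as a tree on $\HH$. Its models are well-founded by Lemma \ref{lma:cc}, and it is by $\Sigma_\HOD$. Since $\eta$ is inaccessible in $\HOD$, its embedding sends $H_\alpha$ to $j(H_\alpha)$ and extends $j\res H_\alpha$. Lemma \ref{lma:glue} now gives $\tree T$. Countable completeness follows from Lemma \ref{lma:cc}, part (2) from Theorem \ref{thm:limit}, and part (3) from Theorem \ref{thm:club}.

Finally, $j(\eta)$ is a strong cutpoint of the last model of $\tree V^\eta$. So all later extenders of $\tree T$ have critical point at least $j(\eta)$, and all later nodes lie above the last node of $\tree V^\eta$ in the tree order. If $\tree T\neq\tree T^-$, these last nodes are cofinal in $\tree T^-$, and every cofinal branch contains them all.
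\end{proof}

\subsection{$V=L(\R)$}

If $A$ is a set of extenders of length less than $\Theta$ whose bounded parts belong to $B_\Theta$, we write $j(A)$ for $\bigcup_{\eta<\Theta}j(\{E\in A:\lh(E)<\eta\})$.

\begin{thm}\label{thm:LR}
Assume $\AD+V=L(\R)$. There is a countable premouse $P$ such that $\HH$ is a pseudo-iterate of every countable pseudo-iterate of $P$, and the following holds. For every $\Sigma_0$-elementary $j:B_\Theta\to V$ there is a nondropping normal tree $\tree T$ on $\HH$ with last model $\HH^j$ such that:
\begin{enumerate}
\item $i^{\tree T}=j\res\HH$ and $\tree T^-$ is by the short tree strategy. The embeddings from $\HH$ to the nondropping models of $\tree T^-$ are countably complete.
\item $\Ext(\tree T)=\bigcap_Q j(\Ext(Q,\HH))$, where $Q$ ranges over the countable pseudo-iterates of $P$.
\item Suppose $j$ is given by the club filter on $\omega_1$, and let $D_1$ be the set of pseudo-iterates of $P$ of cardinality at most $\omega_1$. Then $\HH^j$ is a pseudo-iterate of every $R\in D_1$, and $\bigcap_{R\in D_1}\Lh(R,\HH^j)=\emptyset$.
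\end{enumerate}
\end{thm}

If $\tree T\neq\tree T^-$, the length of $\tree T^-$ has cofinality $\Theta$, so its cofinal branch is unique. As in the proof of Theorem \ref{thm:club}(2), part (3) implies that for the club filter, $\tree T^-$ is obtained by comparing $\HH$ simultaneously with all members of $D_1$.

\begin{proof}
Suppose the theorem fails. The failure is witnessed in a rank initial segment of $V$, so some level of $L(\R)$ satisfies $\ZF^-+{}$``$P(P(\R))$ exists''${}+{}$``the theorem fails.'' Let $W$ be the least such level, and let $(P,\Sigma)$ be given by Theorem \ref{thm:hodLR}. Put $\theta=\Theta^W$, $D=D(P,\Sigma)$, and $M=M_\infty(P,\Sigma)=\HH^W$. We show that $P$ witnesses the theorem in $W$. By the Coding Lemma, $W$ contains every bounded subset of $\theta$, so $(B_\Theta)^W=B_\theta$.

We first relate iterates in $V$ to pseudo-iterates in $W$.

\begin{clm}\label{clm:full}
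Every iterate of $P$ that belongs to $W$ is full in $W$. Every non-exhaustive branch by $\Sigma_R^+$ of a normal tree on an iterate $R$ has a Q-structure, which is good in $W$ if it belongs to $W$.
\end{clm}

Suppose an iterate $R$ had a Q-structure that is good in $W$. Take a countable hull of $\tree T_{P,R}$ together with this Q-structure. We get a member of $D$ with a countable Q-structure that embeds into the original one. By absoluteness such an embedding exists in $W$, contradicting Theorem \ref{thm:hodLR}(2). For the second assertion, every countable hull of the branch has a Q-structure that is good in $W$, by Theorem \ref{thm:hodLR}(3). So the branch has a Q-structure, and every countable premouse that embeds into it embeds into one of these countable Q-structures.

\begin{clm}\label{clm:inW}
Suppose $R,N\in W$, $R$ is an iterate of $P$, and $N$ has no Woodin cardinals. Let $\tree V$ be a nondropping normal tree on $R$ with last model $N$ such that $\tree V^-$ is by $\Sigma_R^+$. Then $\tree V^-\in W$, and in $W$ it is by the short tree strategy.
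\end{clm}

Let $\lambda<\lh(\tree V^-)$ be a limit ordinal. The branch $[0,\lambda)_{\tree V}$ is not exhaustive, so it has a Q-structure. This Q-structure is an initial segment of $N$. That is clear if $\lambda$ is the last node. Otherwise $\lh(E_\lambda^{\tree V})$ is a cardinal of $N$ below which $M_\lambda^{\tree V}$ agrees with $N$, and the Q-structure must appear below it because $\delta(\tree V\res\lambda)$ is not Woodin in $N$. So $W$ can construct $\tree V^-$ by recursion, using least disagreements with $N$ and Q-structures from $N$. These Q-structures are good in $W$ by Claim \ref{clm:full}.

In particular, if $R,N\in W$ are iterates of $P$ and $N$ is an iterate of $R$, then $N$ is a pseudo-iterate of $R$ in $W$, with the same exit extenders.

\begin{clm}\label{clm:pseudo}
If $R$ has cardinality at most $\omega_1$ and is a pseudo-iterate of $P$ in $W$, then $R$ is an iterate of $P$.
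\end{clm}

A countable tree on $P$ by the short tree strategy of $W$ is by $\Sigma$, by induction on its length. Indeed, at a limit stage, the branch chosen by $\Sigma$ is not exhaustive, since the common part is not full in $W$. So this branch has a Q-structure that is good in $W$, and is therefore the branch the tree chose.

Let $\tree W$ witness that $R$ is a pseudo-iterate. Its countable hulls are by the short tree strategy of $W$, so $\tree W$ is by $\Sigma^+$. If it has a last model, we are done. Otherwise write $\tree W$ as the ultraproduct of countable hulls $\tree W_\alpha$ by the club filter, as in Theorem \ref{thm:club}(3). By Lemma \ref{lma:pres}(2), the ultraproduct $b$ of the branches $\Sigma(\tree W_\alpha)$ is by $\Sigma^+$. A Q-structure for $b$ would have cardinality at most $\omega_1$, so it would belong to $W$ and be good there. Since $R$ is full in $W$, $b$ is exhaustive. This proves the claim.

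\medskip
Thus the countable pseudo-iterates of $P$ in $W$ are the members of $D$. Each $Q\in D$ has $M$ as a pseudo-iterate in $W$, and $W$ computes $\Ext(Q,M)$ correctly.

Now let $j\in W$ be a $\Sigma_0$-elementary embedding with domain $B_\theta$, and let $N=\bigcup_{\eta<\theta}j(M|\eta)$. We cannot apply Theorem \ref{thm:limit} to $j$, which does not act on the trees $\tree T_{Q,M}$. We approximate it instead.

\begin{clm}\label{clm:approx}
For each infinite $\eta<\theta$ there is a $\Sigma_0$-elementary $j^\eta:B_\Theta\to V$ that agrees with $j$ on all sets of hereditary cardinality at most $|\eta|$.
\end{clm}

Since $P(\eta^{<\omega})\subseteq B_\theta$, the $(\eta,j(\eta))$-extender derived from $j$ consists of ultrafilters of $V$. Form the ultrapower of $B_\Theta$ by this extender, using the functions in $B_\Theta$. {\L}o\'s's theorem holds for $\Sigma_0$ formulas.

Suppose the ultrapower is ill-founded. By $\DC$ and a pairing function on $\eta$, there is a descending sequence $\langle[a_k,f_k]:k<\omega\rangle$ with $a_k<j(\eta)$ and each $f_k$ defined on $\eta$. Let
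\[Z=\{\langle u_0,\dots,u_k\rangle\in\eta^{<\omega}:f_{l+1}(u_{l+1})\in f_l(u_l)\text{ for all }l<k\}.\]
This tree is well-founded, and it belongs to $B_\theta$ along with its rank function. So $j(Z)$ is well-founded. But $\langle a_k:k<\omega\rangle$ is a branch of $j(Z)$, a contradiction.

Let $j^\eta$ be the ultrapower map. It agrees with $j$ on $\eta$ and on relations on $\eta$, and hence on the sets these relations code. This proves the claim.

\medskip
For each infinite cardinal $\eta$ of $M$, Theorem \ref{thm:limit} gives a tree $\tree V^\eta$ from $M$ to $j^\eta(M)$ with embedding $j^\eta\res M$. This embedding agrees with $j$ on $(M|\eta)\cup\{M|\eta\}$. By Lemma \ref{lma:glue}, there is a tree $\tree T$ from $M$ to $N$ such that $i^{\tree T}=j\res M$ and $\tree T^-$ is by $\Sigma_M^+$. The premouse $N$ has no Woodin cardinals. So by Claim \ref{clm:inW}, $\tree T^-$ is in $W$ and is by its short tree strategy. The main branch is definable from $\tree T^-$ and $j$, so $\tree T\in W$.

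The embeddings to nondropping models of $\tree T^-$ are countably complete by Lemma \ref{lma:cc}. The absoluteness of well-foundedness gives witnesses in $W$. So (1) holds in $W$.

For (2), suppose $\lh(E)<j(\eta)$. Then $E\in\Ext(\tree T)$ if and only if $E\in\Ext(\tree V^\eta)$. By Theorem \ref{thm:limit}, this holds if and only if $E\in j^\eta(\Ext(Q,M))$ for all $Q\in D$. Since $j^\eta$ and $j$ agree on $\{F\in\Ext(Q,M):\lh(F)<\eta\}$, (2) holds in $W$.

For (3), let $U$ be the club filter, so $j=i_U\res B_\theta$. Since $\pi_{P,M}$ is cofinal, $\theta$ has countable cofinality, and so $N=i_U(M)$. By Claims \ref{clm:inW} and \ref{clm:pseudo} and Theorem \ref{thm:club}(3), $(D_1)^W=D_U$. Now (3) holds in $W$ by Theorem \ref{thm:club}(1), Lemma \ref{lma:empty}, and Claim \ref{clm:inW}.

So the theorem holds in $W$, a contradiction.
\end{proof}

\subsection{Ultrapowers of HOD}

In this subsection we assume either $\AD+V=L(\R)$ or $\AD_\R+V=L(P(\R))+\HPC$. In both cases $\HOD=L[C]$ for some $C\subseteq\Theta$. Also, every set of ordinals of cardinality less than $\Theta$ is contained in a member of $\HOD$ of cardinality less than $\Theta$ \cite[\S3.1]{GSS}.

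Call an ultrafilter $U$ on $X$ \emph{narrow} if every $f:X\to\Ord$ maps some set in $U$ onto a set of cardinality less than $\Theta$. Ultrafilters on surjective images of $\R$ are narrow. The first half of the next lemma is probably folklore; similar facts about measures in $\HOD$ are used in \cite{GS}.

\begin{lma}\label{lma:narrow}
If $\Theta$ is regular or has countable cofinality, every ultrafilter is narrow. Otherwise there is an ultrafilter on $\Theta$ that is not narrow.
\end{lma}

\begin{proof}
For the first half, it suffices to show that each ultrafilter $U$ on an ordinal contains a set of cardinality less than $\Theta$. Let $A\subseteq\R$ be such that $U$ is ordinal definable from $A$. Let $i$ be the internal ultrapower embedding of the $\ZFC$ model $\HOD_A$ by $U\cap\HOD_A$. Put $\delta=\sup i[\Theta]$ and
\[Y=\bigcup\{i(Z):Z\in L[C]\text{ and }|Z|^{L[C]}<\Theta\}.\]
Then $Y\prec L[i(C)]$, and $Y$ includes $\delta$ and $i[L[C]]$. Moreover $Y\cap i(\Theta)=\delta$. If $\Theta$ is regular, this is because each $Z\cap\Theta$ is bounded. If $\cf(\Theta)=\omega$, it is because $i(\Theta)=\delta$, by countable completeness. So $Y$ collapses to $L[C']$, where $C'=i(C)\cap\delta$. Let $k:L[C']\to L[i(C)]$ invert the collapse.

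Suppose $k$ is not the identity. We claim that $(C')^\#$ exists in $\HOD_A$. The measurable cardinals are cofinal in $\Theta$, so $L[C]$ satisfies that every bounded subset of $\Theta$ has a sharp. If $\delta<i(\Theta)$, the claim follows by elementarity. If $\delta=i(\Theta)$, then $k:L[C']\to L[C']$ has critical point above $\delta$, and the claim follows from Kunen's theorem.

The embedding $k^{-1}\circ i:L[C]\to L[C']$ fixes a proper class of cardinals of $\HOD_A$. Those above $\delta$ are therefore indiscernibles for $L[C]$ over $\Theta\cup\{C\}$. So $C^\#$ exists. But $C^\#$ is ordinal definable, so it belongs to $\HOD=L[C]$, which is impossible. Hence $k$ is the identity. In particular $[\mathrm{id}]\in i(Z)$ for some $Z$ of cardinality less than $\Theta$, and then $Z\cap\bigcup U\in U$.

For the second half, let $\lambda=\cf(\Theta)$, so $\omega<\lambda<\Theta$. Let $\langle\kappa_\xi:\xi<\lambda\rangle$ be an increasing cofinal sequence of uncountable regular cardinals. By theorems of Kunen, countably complete filters on ordinals below $\Theta$ extend to ultrafilters, and these are ordinal definable. So we may choose uniform ultrafilters $U_\xi$ on $\kappa_\xi$ and $U_*$ on $\lambda$. The ultrafilter
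\[\{Z\subseteq\Theta:\{\xi:Z\cap\kappa_\xi\in U_\xi\}\in U_*\}\]
contains no set of cardinality less than $\Theta$.
\end{proof}

\begin{thm}\label{thm:uf}
Let $U$ be an ultrafilter on any set such that $\Ult(\Ord,U)$ is well-founded. Let $\tree T$ be the tree given by Theorem \ref{thm:ADR} or \ref{thm:LR} for $i_U\res B_\Theta$. The following are equivalent:
\begin{enumerate}
\item $\tree T$, regarded as a tree on $\HOD$, has last model $i_U(\HOD)$ and main branch embedding $i_U\res\HOD$.
\item Some tree on $\HH$, regarded as a tree on $\HOD$, has this property.
\item $U$ is narrow.
\end{enumerate}
These conditions hold for every such $U$ unless $\omega<\cf(\Theta)<\Theta$. In particular, under $\AD+V=L(\R)$ they hold for every ultrafilter on every set.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2). Every element of the last model has the form $i_U(g)(a)$, where $g\in\HOD$ has domain $\zeta^n$ for some $\zeta<\Theta$. So for each $f:X\to\Ord$ there is such a $g$ with $[f]_U\in i_U(\ran(g))$. Hence $U$ is narrow.

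Assume (3). When $\tree T^-$ is regarded as a tree on $\HOD$, its models are well-founded, because its branch embeddings are countably complete. Since $i^{\tree T}=i_U\res\HH$, the last model of $\tree T$ on $\HOD$ is the ultrapower of $\HOD$ by the extender derived from $i_U\res\HH$. The factor map identifies this ultrapower with
\[\bigcup\{i_U(Z):Z\in\HOD\text{ and }|Z|<\Theta\}.\]
By narrowness and the covering property above, this class is all of $i_U(\HOD)$. So the factor map is the identity, and (1) holds.

The last assertions follow from Lemma \ref{lma:narrow}. In $L(\R)$, $\Theta$ is regular and $\DC$ holds, so every ultrapower of the ordinals is well-founded.
\end{proof}

Under $\AD_\R+V=L(P(\R))$, $\DC$ holds whenever $\cf(\Theta)>\omega$ \cite{Solovay}. So the well-foundedness hypothesis, which is necessary for the conclusion, is automatic unless $\cf(\Theta)=\omega$. In particular it holds for the ultrafilter on $\Theta$ constructed in Lemma \ref{lma:narrow}. Thus the exception in Theorem \ref{thm:uf} cannot be removed, and when $\omega<\cf(\Theta)<\Theta$, the ordinal carrying the ultrafilter in the theorem of \cite{GSS} should be understood to lie below $\Theta$.

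\end{document}
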